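\documentclass[12pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\IE}{\mathbb E}
\newcommand{\IV}{\mathbb V}
\newcommand{\NN}{\mathcal N}
\newcommand{\KK}{\mathcal K}
\newcommand{\DD}{\mathcal D}
\newcommand{\OO}{\mathcal O}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Lip}{Lip}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
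\newtheorem{defi}[theorem]{Definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\bf Partial Bergman kernels and determinantal point processes for general Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the determinantal point process attached to the spectral projection of a quantum Hamiltonian on a prequantized K\"ahler manifold of any dimension, without assuming any symmetry. For almost every energy level, we prove a central limit theorem for all compactly supported $H^1$ test functions, and a strong Szeg\H{o} theorem for the bounded ones. The variance is an $H^1$-norm squared on the droplet plus an $H^{\frac12}$-norm squared along the Hamiltonian flow on its boundary. The same holds at every regular level where periodic orbits are negligible, and at every level for the generator of a circle action. At an arbitrary regular level we obtain optimal bounds on the variance, and we show that the exceptional levels can form a dense $G_\delta$ subset of an interval.
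\end{abstract}

\section{Introduction}

A locally trace class orthogonal projection $\Pi$ on the $L^2$-space of a measured space $(X,dv_X)$ defines a random configuration $\{x_j\}_j\subset X$ with correlation functions $\det(\Pi(x_j,x_k))_{j,k}$, called a \emph{determinantal point process} \cite{Mac75,Sos00}. If $\Pi$ has finite rank, the joint density of the points is the squared modulus of a Slater determinant. The fluctuations of the process are measured by its \emph{linear statistics}
\[
\NN[f]:=\sum_j f(x_j)\,.
\]
For the Ginibre ensemble, whose points fill the unit disk, Rider and Vir\'ag \cite{RV07a} proved that these fluctuations are asymptotically Gaussian. The variance consists of an $H^1$-term on the disk and an $H^{\frac12}$-term on the circle. Ioos \cite[Th.\,1.1]{Ioo25} extended this result to K\"ahler manifolds with a circle action, taking for $\Pi$ the projection onto the holomorphic sections of non-positive weight. The purpose of this paper is to remove the symmetry.

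Let $(X,\omega,J)$ be a connected K\"ahler manifold of complex dimension $n\geq1$ with bounded geometry, prequantized by a holomorphic Hermitian line bundle $L$, so that $\omega=\frac{i}{2\pi}R^L$. Write $P_p$ for the orthogonal projection onto the space $H^0_{(2)}(X,L^p)$ of square-integrable holomorphic sections, and $T_f:=P_pfP_p$ for the \emph{Toeplitz operator} of a function $f$. We fix an action $r_t$ of $S^1=\R/\Z$ on $X$ and $L$ preserving these data, \emph{which may be trivial}. Its Kostant moment map is denoted by $\mu$, and its generator $\KK_p$ on $H^0_{(2)}(X,L^p)$ is defined by $r_t^*=e^{2\pi it\KK_p}$. Given $V\in C_c^\infty(X,\R)$ and a bounded sequence $(W_p)$ in $C_c^\infty(X,\R)$, we set
\begin{equation}\label{Adef}
A_p:=\KK_p+p\,T_V+T_{W_p}\,,\qquad H:=\mu+V\,,\qquad \Pi_p:=\one_{]-\infty,pE]}(A_p)\,,
\end{equation}
where $E\in\R$ is the \emph{level}. We write $\NN_p[f]$ for the linear statistics of the process associated with $\Pi_p$. The case $V=W_p=0$ and $E=0$ is the setting of \cite{Ioo25}. If $X$ is compact and the action is trivial, then $H$ is an arbitrary smooth function, and for $W_p=0$ the kernel of $\Pi_p$ is the spectral partial Bergman kernel of Zelditch and Zhou \cite{ZZ19}.

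Let $\varphi_t$ be the Hamiltonian flow of $H$, let $D:=\{H<E\}$ be the \emph{droplet}, and equip $\Sigma:=\{H=E,\ dH\neq0\}$ with its Liouville measure $d\lambda:=dv_\Sigma/|dH|$. For a real function $f$ in the Sobolev space $H^1_c(X)$ of compactly supported functions, set
\begin{equation}\label{sigmadef}
\sigma^2(f):=\frac1{4\pi}\int_D|df|^2\,dv_X+\beta(f)\,,\qquad
\beta(f):=\frac1{8\pi^2}\int_\Sigma\int_\R\frac{(f(\varphi_tx)-f(x))^2}{t^2}\,dt\,d\lambda(x)\,,
\end{equation}
where $f|_\Sigma$ is the Sobolev trace. For $x\in\Sigma$, let $\ell(x)\in\,]0,+\infty]$ be its minimal period, and if $\ell(x)<\infty$, let $\la f\ra(x)$ be the mean of $f$ over its orbit.

\begin{defi}\label{gaussdef}
We call $E$ a \emph{Gaussian level} if the following holds as $p\to\infty$ for every real $f\in H^1_c(X)$. The variance satisfies
\begin{equation}\label{varlim}
p^{1-n}\,\IV[\NN_p[f]]\longrightarrow\sigma^2(f)<\infty\,,
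\end{equation}
the variable $p^{\frac{1-n}2}(\NN_p[f]-\IE[\NN_p[f]])$ converges in distribution to a centered normal variable of variance $\sigma^2(f)$, and if $f$ is bounded, then uniformly for $z$ in bounded subsets of $\R$,
\begin{equation}\label{szego}
\log\IE\big[e^{z(\NN_p[f]-\IE[\NN_p[f]])}\big]=p^{n-1}z^2\Big(\frac{\sigma^2(f)}2+o(1)\Big)\,.
\end{equation}
\end{defi}

Our main result is the following.

\begin{theorem}\label{mainth}
Let $A_p$ be any family of operators of the form \eqref{Adef}.
\begin{enumerate}
\item[(i)] Lebesgue almost every $E\in\R$ is a Gaussian level.
\item[(ii)] Every regular value $E$ of $H$ such that $\lambda(\{\ell<\infty\})=0$ is a Gaussian level.
\item[(iii)] If $V=W_p=0$ and the action on $X$ is non-trivial, every $E\in\R$ is a Gaussian level.
\end{enumerate}
\end{theorem}

In case (iii), we have $\beta(f)=\frac12\sum_{k}|k|\int_\Sigma|\hat f_k|^2d\lambda$, where $\hat f_k$ are the Fourier modes of $f$ along the action. If the action is free on the level set, $\lambda$ projects to the volume of the symplectic reduction, and we recover the variance and the central limit theorem of \cite[Th.\,1.1]{Ioo25}, normalized here by a power of $p$ instead of a power of the number of points. That theorem assumes that the action is free on the level set, that $\mu$ is proper with polynomial growth, and that $f$ is smooth. None of this is needed in (iii), and the level may be critical. The exponent $1$ in $H^1$ cannot be lowered, see Remark~\ref{H1rmk}. Moreover, the central limit theorem is deduced in \cite{Ioo25} from a criterion of Soshnikov \cite{Sos02} which requires a diverging variance, while \eqref{szego} also covers $n=1$. We do not revisit the law of large numbers of \cite{Ioo25}.

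One would like every regular value to be a Gaussian level. The next two results show that this is false, and determine by how much it can fail.

\begin{theorem}\label{regth}
Let $E$ be any regular value of $H$. For every real $f\in H^1_c(X)$, we have
\begin{equation}\label{bounds}
\sigma^2(f)\leq\liminf_{p\to\infty}\frac{\IV[\NN_p[f]]}{p^{n-1}}\leq\limsup_{p\to\infty}\frac{\IV[\NN_p[f]]}{p^{n-1}}\leq\sigma^2(f)+\frac12\int_{\{\ell<\infty\}}\frac{\la f\ra^2}{\ell}\,d\lambda\,.
\end{equation}
If $n\geq2$ and $\sigma(f)>0$, then $(\NN_p[f]-\IE[\NN_p[f]])/\IV[\NN_p[f]]^{\frac12}$ converges in distribution to a standard normal variable.
\end{theorem}

\begin{theorem}\label{exth}
For each $n\geq1$, there are a smooth function $H$ on $\CP^1\times\CP^{n-1}$, an open interval $I$ of regular values and a dense $G_\delta$ subset of $I$ with the following property. For $A_p=p\,T_H$ and each $E$ in this subset, some smooth $f$ satisfies $\sigma(f)=0$ and
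\[
\limsup_{p\to\infty}\,p^{1-n}\,\IV[\NN_p[f]]=\frac12\int_{\{\ell<\infty\}}\frac{\la f\ra^2}{\ell}\,d\lambda=\frac1{(n-1)!}\,.
\]
If $n=1$, a subsequence of $\NN_p[f]$ converges in distribution to the uniform law on $\{-1,1\}$.
\end{theorem}

The closest earlier result without symmetry is due to Deleporte and Lambert \cite[Th.\,1.2]{DL25}. They prove a two-term Szeg\H{o} formula on $X=\C$ for smooth test functions when $\{H=E\}$ is a regular connected curve, and they allow a more general behavior at infinity than we do. Their proof uses the integrability of Hamiltonians with one degree of freedom. For disconnected level sets they expect resonances to be generically absent, as they had shown for Schr\"odinger operators on the line in \cite{DL23}. In our setting, Theorem~\ref{mainth}\,(i) confirms this in the sense of measure and in all dimensions, while Theorem~\ref{exth} shows that it fails in the sense of Baire. The latter also answers the Toeplitz analogue of a question of \cite{DL23} on symmetric double wells with an odd number of particles. For the full Bergman projection there is no boundary term, and the central limit theorem is due to Berman \cite{Ber18}, and to Rider and Vir\'ag \cite{RV07b} for $H^1$ functions on the model surfaces. For compressions of pseudodifferential operators, two-term Szeg\H{o} formulas with periodic or aperiodic flow go back to Guillemin and Okikiolu \cite{GO97a,GO97b}, see also \cite{LRS98}.

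In contrast with \cite{Ioo25}, we never compute the kernel of $\Pi_p$ near $\Sigma$. The boundary term of the variance is a sum over transitions from occupied to empty states. The trace of a commutator, evaluated by the leading order Weyl law, determines the contribution of all transitions of non-zero frequency, whatever the dynamics. This use of commutators is in the spirit of Helton and Howe \cite{HH73}, of Widom's proof of the strong Szeg\H{o} theorem \cite{Wid76}, and of the $f$-sum rule of physics. The transitions of vanishing frequency are then controlled by the periodic orbits. To eliminate them at almost every level, we build approximate constants of motion from the fact, familiar from the theory of two-term Weyl laws \cite{SV97}, that a Poincar\'e map is tangent to the identity to infinite order at almost all of its fixed points. Section~\ref{toepsec} recalls the Toeplitz calculus, Section~\ref{partsec} contains the spectral estimates, and Section~\ref{dppsec} contains the proofs of the three theorems.

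\section{Bergman kernels and Toeplitz operators}\label{toepsec}

Section~\ref{setting} fixes the notation and recalls the estimates on the Bergman kernel. Section~\ref{calcsec} puts the Toeplitz calculus in the form that we need, and Section~\ref{cohsec} applies it to coherent states.

\subsection{Setting}\label{setting}

Bounded geometry means that $X$ is complete with positive injectivity radius, and that its curvature is bounded with all its covariant derivatives. We always take $p$ large and drop it from $P_p$, $\Pi_p$, $A_p$ and $\KK_p$. Hermitian products are antilinear in the first variable, and $\|\cdot\|_1$, $\|\cdot\|_2$ are the trace and Hilbert--Schmidt norms. Integrals over subsets of $X$ are taken against $dv_X$ unless stated otherwise.

Define $\xi_f$ by $\omega(\cdot,\xi_f)=df$, and set
\[
\{f,g\}:=\xi_fg\,,\quad \xi:=\xi_H\,,\quad \DD:=\tfrac1{2\pi i}\,\xi\,,\quad f_t:=f\circ\varphi_t\,,\quad U_t:=e^{2\pi it(A-pE)}\,.
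\]
The Kostant formula reads $\KK=\frac1{2\pi i}\nabla_{\xi_\mu}+p\mu$, and we have $[\KK,T_f]=\frac1{2\pi i}T_{\xi_\mu f}$. If $f\in C_c^\infty(X)$ is supported away from the critical points of $H$ in $\{H=E\}$, the divergence theorem gives
\begin{equation}\label{stokes}
\int_D\{f,g\}=-\int_\Sigma g\,\xi f\,d\lambda=\int_\Sigma f\,\xi g\,d\lambda\,.
\end{equation}

The manifold $X$ is exhausted by relatively compact $S^1$-invariant open sets $O$ containing the supports of $V$ and of all $W_p$. Since $\xi=\xi_\mu$ outside $O$, these sets are invariant under $\varphi_t$, which is therefore complete. The letter $K$ always denotes the closure of such a set, and $C_K^\infty$ is the space of smooth functions supported in $K$. Constants may depend on $K$ and $E$.

By \cite[Th.\,1]{MM15} and \cite[Th.\,6.1.1]{MM07}, there is $c>0$ such that
\begin{equation}\label{berg}
|P(x,y)|_{C^r}\leq C_r\,p^{n+\frac r2}e^{-c\sqrt p\,d(x,y)}\ \text{ on }X\times X\,,\qquad P(x,x)=p^n+O(p^{n-1})\ \text{ on }K\,.
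\end{equation}
By Bishop's inequality, the Jacobian of the exponential map at $v$ is at most $e^{C|v|}$ up to the cut locus. Hence for every $c>0$ and $k$, the kernel $p^n(1+\sqrt p\,d(x,y))^ke^{-c\sqrt p\,d(x,y)}$ has uniformly bounded integrals in each variable for large $p$.

For a bounded function $f$ supported in $K$, we have $\|T_f\|_1\leq Cp^n\|f\|_\infty$. Thus $A$ is a compact perturbation of $\KK$, whose spectrum lies in $\Z$. It follows that $A$ has countable spectrum, and hence an orthonormal basis of eigensections $s_j$, with eigenvalues $\alpha_j$.

\subsection{Toeplitz calculus}\label{calcsec}

We write $S=\OO(p^{-k})$ if $\|S\|+p^{-n}\|S\|_1\leq Cp^{-k}$. This implies $\|S\|_2\leq Cp^{\frac n2-k}$.

\begin{prop}\label{calc}
There are bidifferential operators $C_r$, with
\[
C_0(f,g)=fg\,,\qquad C_1(f,g)=-\frac1{4\pi}\la df,dg\ra+\frac1{4\pi i}\{f,g\}\,,
\]
the pairing being here bilinear, such that for every $K$ and $k$ there is $N\in\N$ for which
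\[
T_fT_g=\sum_{r<k}p^{-r}\,T_{C_r(f,g)}+\|f\|_{C^N}\|g\|_{C^N}\,\OO(p^{-k})\quad\text{uniformly in }f,g\in C_K^\infty\,.
\]
\end{prop}
\begin{proof}
For fixed $f,g$, the remainder $\mathcal R$ is $O(p^{-k})$ in operator norm by the theorem of Ma and Marinescu \cite[\S\,7.5]{MM07}; see \cite{MM12} for $C_1$, and also \cite{ILMM26}. The Banach--Steinhaus theorem for the bilinear maps $(f,g)\mapsto p^k\mathcal R$ on the Fr\'echet space $C_K^\infty$ gives the uniformity.

For the trace norm, let $\theta\in C_c^\infty(X)$ equal $1$ near $K$, and write $\mathcal R=\mathcal RT_\theta+\mathcal R(1-\theta)P$. The first term has trace norm at most $Cp^n\|\mathcal R\|$. Each term of $\mathcal R$ ends with a factor $T_h$ with $h\in C_K^\infty$, and $\|T_h(1-\theta)\|_1\leq\|Ph\|_2\,\|\one_KP(1-\theta)\|_2=O(p^{-\infty})\|h\|_\infty$ by \eqref{berg}.
\end{proof}

\begin{cor}\label{egorov}
There are $N\in\N$ and differential operators $G_p$, of bounded order and with coefficients bounded in $C^\infty$, such that for $f\in C^\infty_K$,
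\begin{equation}\label{comm}
[A,T_f]=T_{\DD f+p^{-1}G_pf}+\|f\|_{C^N}\,\OO(p^{-3})\,.
\end{equation}
For fixed $f$ and $t$ in a bounded interval, there are $g_{p,t}=O(|t|)$ in $C_K^\infty$ such that
\begin{equation}\label{egfla}
U_tT_fU_{-t}=T_{f_t+p^{-1}g_{p,t}}+|t|\,\OO(p^{-2})\,.
\end{equation}
\end{cor}
\begin{proof}
Formula \eqref{comm} is Proposition~\ref{calc} with $k=4$. Differentiating $U_{t-u}T_{f_u}U_{u-t}$ in $u$, it gives
\[
U_tT_fU_{-t}=T_{f_t}+\frac{2\pi i}p\int_0^tU_{t-u}T_{G_pf_u}U_{u-t}\,du+|t|\,\OO(p^{-3})\,.
\]
Applying the same formula to the integrand yields \eqref{egfla}.
\end{proof}

\subsection{Coherent states}\label{cohsec}

For $x\in K$ and a unit vector $v\in L^p_x$, set $e_x:=P(x,x)^{-\frac12}P(\cdot,x)v$. A bounded operator $S$ on $H^0_{(2)}(X,L^p)$ then satisfies $S(x,x)=P(x,x)\la e_x,Se_x\ra$. We use the norms
\[
\|u\|_{x,k}:=\big\|(1+\sqrt p\,d(x,\cdot))^ku\big\|_{L^2}\,.
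\]
By \eqref{berg} and the Schur test, $P$ is uniformly bounded for each of them. Hence for holomorphic $u$,
\begin{equation}\label{weight}
\|T_gu\|_{x,k}\leq C\|g\|_\infty\|u\|_{x,k}\,,\qquad\|(T_g-g(x))u\|_{x,k}\leq Cp^{-\frac12}\Lip(g)\,\|u\|_{x,k+1}\,.
\end{equation}

\begin{lem}\label{moments}
For $j\leq2$, $k\in\N$ and $x\in K$, we have $\|(A-pH(x))^je_x\|_{x,k}\leq C_k\,p^{\frac j2}$.
\end{lem}
\begin{proof}
Write $p^{-\frac12}(A-pH(x))=Y+Z$ with $Y:=p^{-\frac12}(\KK-p\mu(x))$. By the Kostant formula,
\[
e^{2\pi it(\KK-p\mu(x))}e_x=P(x,x)^{-\frac12}P(\cdot,r_{-t}x)v_t\,,
\]
where $v_t$ is the parallel transport of $v$ along $t\mapsto r_{-t}x$. Differentiating at $t=0$ and using \eqref{berg}, we get $\|Y^je_x\|_{x,k}\leq C_k$. By \eqref{weight}, the operators $Z$ and $[Y,Z]=\frac1{2\pi i}T_{\xi_\mu(V+W_p/p)}$ are uniformly bounded from $\|\cdot\|_{x,k+1}$ to $\|\cdot\|_{x,k}$. We conclude with $(Y+Z)^2=Y^2+2ZY+Z^2+[Y,Z]$.
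\end{proof}

\begin{lem}\label{propag}
For $x\in K$, $|t|\leq\tau$, $k\leq3$ and $u,v\in H^0_{(2)}(X,L^p)$, we have
\[
|\la u,U_tv\ra|\leq C_\tau\big(1+\sqrt p\,d(x,\varphi_tx)\big)^{-k}\|u\|_{x,k}\|v\|_{x,k}\,.
\]
\end{lem}
\begin{proof}
Let $M_k$ be the supremum of $|\la u,U_tv\ra|$ over $\|u\|_{x,k},\|v\|_{x,k}\leq1$, so that $M_k\leq1$. Using the coordinates of an embedding of a neighborhood of $K$ in a Euclidean space, we find a real $g$ in a fixed finite subset of $C_c^\infty(X)$ such that $a:=g_{-t}(x)-g(x)$ satisfies $|a|\geq c\,d(x,\varphi_{-t}x)$. By \eqref{egfla},
\[
a\la u,U_tv\ra=\la(T_g-g(x))u,U_tv\ra-\la u,U_t(T_{g_{-t}+p^{-1}g_{p,-t}}-g_{-t}(x))v\ra+O(p^{-2})\|u\|\|v\|\,.
\]
Then \eqref{weight} gives $|a|M_{k+1}\leq C(p^{-\frac12}M_k+p^{-2})$. As $a$ is bounded, we get $M_k\leq C(\sqrt p\,|a|)^{-k}$ for $k\leq3$ by induction. This is the claim with $\varphi_{-t}$ in place of $\varphi_t$, and we conclude by exchanging $u$ and $v$.
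\end{proof}

\section{Spectral partial Bergman kernels}\label{partsec}

We establish the Weyl law for $\Pi$ in Section~\ref{weylsec} and bound the spectrum of $A$ near $pE$ in Section~\ref{windowsec}. Section~\ref{roughsec} contains the commutator estimates needed for $H^1$ test functions.

\subsection{Weyl law}\label{weylsec}

By Lemma~\ref{moments} and Chebyshev's inequality, for $x\in K$ and $R\geq0$ we have
\begin{equation}\label{conc}
\big\|\one_{[R\sqrt p,\infty[}(|A-pH(x)|)\,e_x\big\|^2\leq C(1+R)^{-4}\,.
\end{equation}

\begin{prop}\label{weyl}
Assume that $\Vol(\{H=E\})=0$, and let $G$ be a bounded Borel function with limits at $\pm\infty$. Uniformly in bounded functions $g$ supported in $K$,
\begin{equation}\label{weylfla}
p^{-n}\Tr[T_g\,G(A-pE)]=G(-\infty)\int_Dg+G(+\infty)\int_{X\setminus D}g+o(1)\|g\|_\infty\,.
\end{equation}
If $E$ is a regular value, then for some $N$ independent of $E$ and all $f,g\in C_K^\infty$,
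\begin{equation}\label{anomaly}
p^{1-n}\Tr\big[\Pi\,[T_f,T_g]\big]=\int_\Sigma f\,\DD g\,d\lambda+O(p^{-\frac12})\|f\|_{C^N}\|g\|_{C^N}\,.
\end{equation}
\end{prop}
\begin{proof}
The trace in \eqref{weylfla} equals $\int g(x)P(x,x)\la e_x,G(A-pE)e_x\ra$, so that \eqref{weylfla} follows from \eqref{conc} by dominated convergence. For $\Pi$ itself, \eqref{conc} gives
\[
|p^{-n}\Pi(x,x)-\one_D(x)|\leq C(1+\sqrt p\,|H(x)-E|)^{-4}+Cp^{-1}\,,
\]
whose integral over $K$ is $O(p^{-\frac12})$ at a regular level. Since $[T_f,T_g]=\frac1{2\pi ip}T_{\{f,g\}}+\OO(p^{-2})$, formula \eqref{anomaly} follows from \eqref{stokes}.
\end{proof}

\subsection{Spectrum near a regular level}\label{windowsec}

In this subsection $E$ is a regular value. Set
\[
\Lambda_R:=\one_{[-R,R]}(A-pE)\,,\qquad w_p:=\sqrt p\,\big(1+\sqrt p\,|H-E|\big)^{-2}\,,
\]
and note that $w_p\geq c\,p^{-\frac12}$ on $K$. We write functions of one variable as $\rho(s)=\int\hat\rho(t)e^{2\pi its}dt$.

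\begin{prop}\label{wegner}
For $1\leq R\leq\sqrt p$ and $x\in K$, we have $\Lambda_R(x,x)\leq CR\,p^{n-1}w_p(x)$.
\end{prop}
\begin{proof}
Choose $\eta,t_0,c>0$ such that $d(x,\varphi_tx)\geq c|t|$ whenever $x\in K$, $|H(x)-E|\leq\eta$ and $|t|\leq t_0$. If $|H(x)-E|>\eta$, then \eqref{conc} gives $\Lambda_R(x,x)\leq Cp^{n-2}$, which suffices. Otherwise, set $u:=e_x+ip^{-\frac12}(A-pH(x))e_x$. Since $R\leq\sqrt p$, the spectral theorem gives
\[
(1+\sqrt p\,|H(x)-E|)^2\,\|\Lambda_Re_x\|^2\leq C\|\Lambda_Ru\|^2\,.
\]
Take a Schwartz function $\rho\geq\one_{[-1,1]}$ with $\hat\rho$ supported in $[-t_0,t_0]$. By Lemmas~\ref{moments} and~\ref{propag},
\[
\|\Lambda_Ru\|^2\leq R\int\hat\rho(Rt)\la u,U_tu\ra\,dt\leq CR\int_\R\frac{dt}{(1+c\sqrt p\,|t|)^2}\leq CR\,p^{-\frac12}\,.\qedhere
\]
\end{proof}

On smaller windows, only the periodic points contribute. The first step of the next proof is a local form of the leading term of the trace formula \cite{DG75,BPU98}, which we prove for the operators \eqref{Adef}.

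\begin{prop}\label{atom}
For any non-negative $a\in C_c^\infty(X)$, we have
\[
\lim_{\eps\to0}\,\limsup_{p\to\infty}\,p^{1-n}\Tr[T_a\Lambda_\eps]\leq\int_\Sigma\frac a\ell\,d\lambda\,.
\]
\end{prop}
\begin{proof}
Suppose first that $\varphi_tx\neq x$ for $x\in\Supp a$ and $0<|t|\leq\tau$, and that some real $g\in C_c^\infty(X)$ satisfies $\xi g=1$ near $\Supp a$. We claim that for any even smooth $\hat\rho$ supported in $[-\tau,\tau]$,
\begin{equation}\label{tracefla}
p^{1-n}\Tr[T_a\,\rho(A-pE)]\longrightarrow\hat\rho(0)\int_\Sigma a\,d\lambda\,.
\end{equation}
The left-hand side is $\int\hat\rho(t)I(t)\,dt$ with $I(t):=p^{1-n}\Tr[T_aU_t]$. Lemma~\ref{propag} with $k=3$ gives $I(t)=O(p^{-\frac12})$ on compact subsets of $[-\tau,\tau]\setminus\{0\}$. Multiplying $\hat\rho$ by an even cut-off, we may thus assume that it is supported in $[-t_1,t_1]$ with $t_1$ arbitrarily small, without changing $\hat\rho(0)$ or increasing $\|\hat\rho\|_\infty$. For $|t|\leq t_1$ we have $a(g_t-g)=ta$, so that Proposition~\ref{calc} and \eqref{egfla} give
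\[
p^{1-n}\Tr\big[[T_g,T_a]U_t\big]=p^{1-n}\Tr\big[T_a(U_tT_gU_{-t}-T_g)U_t\big]=t\,I(t)+O(|t|)\,.
\]
Multiply by $\hat\rho(t)/t$ and integrate in the principal value sense. With $G(s):=\int_0^s\rho$, we get
\[
\int\hat\rho(t)I(t)\,dt=2\pi i\,p^{1-n}\Tr\big[[T_g,T_a]\,G(A-pE)\big]+O(t_1)\,.
\]
Now $G(\pm\infty)=\pm\hat\rho(0)/2$ and $\int_X\{g,a\}=0$. By \eqref{weylfla} and \eqref{stokes}, the main term tends to $\hat\rho(0)\int_D\{a,g\}=\hat\rho(0)\int_\Sigma a\,d\lambda$. This proves \eqref{tracefla}.

Take $\rho=\psi^2$, where $\hat\psi$ is real, even, smooth and supported in $[-\tau/2,\tau/2]$, with $\int\hat\psi=1$. Then $\rho\geq0$ and $\rho(0)=1$, while $\hat\rho(0)=\int\hat\psi^2$ can be made arbitrarily close to $1/\tau$. The double limit in the statement is thus at most $\tau^{-1}\int_\Sigma a\,d\lambda$.

In general, $1/\ell$ is locally bounded and upper semicontinuous on $\Sigma$. Let $\theta>1/\ell$ be continuous. Each $x_0\in\Sigma$ has a neighborhood in $X$ where the above applies with $\tau=1/\theta(x_0)$, and functions supported away from $\Sigma$ contribute nothing by Proposition~\ref{wegner}. Using finer and finer partitions of unity, we get the bound $\int_\Sigma a\theta\,d\lambda$. It remains to let $\theta$ decrease to $1/\ell$.
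\end{proof}

\subsection{Commutator estimates}\label{roughsec}

\begin{lem}\label{rough}
Let $S$ be the orthogonal projection onto a closed subspace of $H^0_{(2)}(X,L^p)$, and let $w$ be a continuous function on $K$ such that
\begin{equation}\label{dom}
S(y,y)\leq w(z)\,(1+\sqrt p\,d(y,z))^3\quad\text{for all }y\in X\text{ and }z\in K\,.
\end{equation}
Then for all $f\in C_K^\infty$, with $C$ independent of $S$ and $w$,
\[
\|T_fS\|_2^2\leq\int_K|f|^2w\,,\qquad p\,\|[P,f]S\|_2^2+\|[A,T_f]S\|_2^2\leq C\int_K|df|^2w\,.
\]
\end{lem}
\begin{proof}
The first bound is clear. For an operator $S'$, set $\varrho_{S'}(y):=\sum_j|S'u_j(y)|^2$, where $(u_j)$ is an orthonormal basis of $L^2(X,L^p)$, so that $\varrho_S(y)=S(y,y)$. Suppose that $\varrho_{S'}$ satisfies the bound \eqref{dom}. By Cauchy--Schwarz and \eqref{berg},
\[
\|[P,f]S'\|_2^2\leq C\iint p^ne^{-c\sqrt p\,d(x,y)}|f(x)-f(y)|^2\varrho_{S'}(y)\,.
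\]
Write $x=\exp_yv$ with $|v|=d(x,y)$, and bound $|f(x)-f(y)|^2$ by $|v|^2\int_0^1|df|^2(\exp_ytv)\,dt$. Apply \eqref{dom} at $z=\exp_ytv$. Since the geodesic flow preserves the Liouville measure of $TX$, we obtain
\[
\|[P,f]S'\|_2^2\leq C\int_K|df|^2w\cdot\int_{\R^{2n}}p^n|v|^2(1+\sqrt p\,|v|)^3e^{-(c\sqrt p-C)|v|}\,dv\leq\frac Cp\int_K|df|^2w\,.
\]
This applies to $S'=S$. Set now $V_p:=V+W_p/p$. The kernel of $\sqrt p\,[P,V_p]$ is bounded by $Cp^ne^{-c'\sqrt p\,d(x,y)}$. This operator is therefore uniformly bounded, and by Cauchy--Schwarz the estimate also applies to $S'=\sqrt p\,[P,V_p]S$, with $Cw$ in place of $w$. We conclude with the identity
\[
[A,T_f]=\tfrac1{2\pi i}T_{\xi_\mu f}+p\,P\big([P,V_p][P,f]-[P,f][P,V_p]\big)P\,.\qedhere
\]
\end{proof}

The hypothesis \eqref{dom} holds for $S=P$ with $w=Cp^n$. At a regular level, it also holds for $S=\Lambda_R$ with $1\leq R\leq\sqrt p$ and $w=CRp^{n-1}w_p$. Indeed, for $y$ within distance $1$ of $K$ we use Proposition~\ref{wegner} and $w_p(y)\leq Cw_p(z)(1+\sqrt p\,d(y,z))^2$. For other $y$ we use $\Lambda_R(y,y)\leq Cp^n$ and $w_p(z)\geq cp^{-\frac12}$.

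\section{Determinantal point processes}\label{dppsec}

Section~\ref{gensec} isolates the boundary part of the variance and bounds it in terms of the $H^1$-norm. We prove \eqref{bounds} in Section~\ref{varsec} and treat almost every level in Section~\ref{aesec}. The proofs of Theorems~\ref{mainth} and~\ref{regth} are completed in Section~\ref{cltsec}, and Theorem~\ref{exth} is proved in Section~\ref{exsec}.

\subsection{Generalities}\label{gensec}

Since $\Pi(x,x)\leq Cp^n$, the process exists whether or not $\Pi$ has finite rank \cite{Sos00}. For a real compactly supported $f\in L^2(X)$, it satisfies $\IE[\NN_p[f]]=\int f(x)\Pi(x,x)$ and
\begin{equation}\label{varfla}
\IV[\NN_p[f]]=\frac12\iint|\Pi(x,y)|^2(f(x)-f(y))^2=\|(1-\Pi)f\Pi\|_2^2\,.
\end{equation}
If $f$ is bounded, we also have $\IE[e^{\NN_p[f]}]=\det(1+\Pi(e^f-1)\Pi)$.

Set $Q:=P-\Pi$ and $\Gamma f:=p^{\frac{1-n}2}QT_f\Pi$, for real or complex $f$. Then
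\begin{equation}\label{split}
p^{1-n}\|(1-\Pi)f\Pi\|_2^2=p^{1-n}\|(1-P)f\Pi\|_2^2+\|\Gamma f\|_2^2\,.
\end{equation}
The matrix entries of $\Gamma f$ in the basis $(s_j)$ are indexed by the pairs $(k,j)$ with $\alpha_j\leq pE<\alpha_k$. On the Hilbert--Schmidt operators of this form, let $\Omega$ be the \emph{positive} self-adjoint operator multiplying the entry $(k,j)$ by $\alpha_k-\alpha_j$. It acts as the commutator with $A$. For $f\in C_c^\infty(X)$, Corollary~\ref{egorov} thus gives, in Hilbert--Schmidt norm and locally uniformly in $t$,
\begin{equation}\label{inter}
\Omega\,\Gamma f=\Gamma\DD f+O(p^{-\frac12})\,,\qquad e^{2\pi it\Omega}\,\Gamma f=\Gamma f_t+O(p^{-\frac12})\,.
\end{equation}
For Hilbert--Schmidt operators $B,B'$ on $H^0_{(2)}(X,L^p)$, the trace of $[\Pi B\Pi,\Pi B'\Pi]$ vanishes, so that
\begin{equation}\label{key}
\Tr[\Pi BQB'\Pi]-\Tr[\Pi B'QB\Pi]=\Tr\big[\Pi\,[B,B']\big]\,.
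\end{equation}

\begin{prop}\label{H1prop}
Assume that $E$ is a regular value, or that $V=W_p=0$. For all $f\in H^1(X)$ supported in $K$, we have
\begin{equation}\label{H1bound}
\|(1-\Pi)f\Pi\|_2^2\leq Cp^{n-1}\|f\|_{H^1}^2\,.
\end{equation}
\end{prop}
\begin{proof}
For fixed $p$, the left-hand side is continuous in $f\in L^2$. After enlarging $K$, we may therefore assume that $f$ is smooth. Lemma~\ref{rough} with $S=P$ gives
\begin{equation}\label{hankel}
\|(1-P)fP\|_2^2\leq Cp^{n-1}\|df\|_{L^2}^2\,,
\end{equation}
and it remains to bound $\|\Gamma f\|_2$.

Suppose that $V=W_p=0$, and set $\hat f_k:=\int_0^1e^{-2\pi ikt}f_t\,dt$. The operator $T_{\hat f_k}$ raises weights by $k$. Hence the $\Gamma\hat f_k$ are mutually orthogonal and vanish for $k\leq0$. For $g=\hat f_k$ with $k>0$, we have $\Gamma\bar g=0$, and \eqref{key} gives
\[
p^{n-1}\|\Gamma g\|_2^2=\Tr\big[\Pi\,[T_{\bar g},T_g]\big]=\|(1-P)\bar g\Pi\|_2^2-\|(1-P)g\Pi\|_2^2\,.
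\]
We conclude by \eqref{hankel} and Parseval's identity.

Suppose now that $E$ is regular. Lemma~\ref{rough} with $S=P$ gives
\[
\|\one_{[\sqrt p/2,\infty[}(\Omega)\Gamma f\|_2^2\leq4p^{-n}\|[A,T_f]P\|_2^2\leq C\|df\|_{L^2}^2\,.
\]
The other frequencies are covered by $I_0:=\,]0,1]$ and the intervals $I_l:=\,]2^{l-1},2^l]$ with $2\leq2^l\leq\sqrt p$. If $\alpha_j\leq pE<\alpha_k$ and $\alpha_k-\alpha_j\in I_l$, then $s_j$ is in the range of $\Lambda_{2^l}$. The coarea formula and the trace inequality on the level sets of $H$ near $\Sigma$ give $\int|b|^2w_p\leq C\|b\|_{L^2}\|b\|_{H^1}$ for $b\in C^\infty_K$, and likewise for $db$. Lemma~\ref{rough} with $S=\Lambda_{2^l}$ thus gives
\begin{align*}
\|\one_{I_l}(\Omega)\Gamma b\|_2^2&\leq p^{1-n}\|T_b\Lambda_{2^l}\|_2^2\leq C2^l\|b\|_{L^2}\|b\|_{H^1}&&(l\geq0)\,,\\
\|\one_{I_l}(\Omega)\Gamma b\|_2^2&\leq4^{1-l}p^{1-n}\|[A,T_b]\Lambda_{2^l}\|_2^2\leq C2^{-l}\|b\|_{H^1}\|b\|_{H^2}&&(l\geq1)\,.
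\end{align*}
Take a Littlewood--Paley decomposition $f=\sum_{j\geq0}b_j$ in finitely many charts. The $b_j$ are smooth and supported in a fixed compact set, with $\|b_j\|_{H^k}\leq2^{j(k-1)}c_j$ for $k=0,1,2$ and $\sum c_j^2\leq C\|f\|_{H^1}^2$. The first bound for $j\geq l$ and the second for $j<l$ yield $\|\one_{I_l}(\Omega)\Gamma b_j\|_2\leq C2^{-|j-l|/2}c_j$. By Young's inequality, $\sum_l\|\one_{I_l}(\Omega)\Gamma f\|_2^2\leq C\sum c_j^2$.
\end{proof}

\begin{rmk}\label{contrmk}
Suppose that \eqref{H1bound} holds and that $\sigma^2(f)\leq\liminf p^{1-n}\IV[\NN_p[f]]$ for smooth $f$. Then $\sigma(f)\leq C\|f\|_{H^1}$ for smooth $f$ supported in $K$, and this extends to $H^1$ by Fatou's lemma. Thus $\sigma$ is a continuous seminorm. Together with \eqref{H1bound}, this reduces \eqref{varlim}, \eqref{bounds} and the central limit theorem to the case of smooth $f$.
\end{rmk}

\begin{rmk}\label{H1rmk}
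The $H^1$ regularity is necessary in the droplet. By \eqref{berg}, \eqref{conc} and $|Q(x,y)|^2\leq Q(x,x)Q(y,y)$, we have $|\Pi(x,y)|\geq p^n/2$ for $x$ in a compact subset of $D$ and $d(x,y)\leq c/\sqrt p$. If $p^{1-n}\IV[\NN_p[f]]$ is bounded, then \eqref{varfla} and the criterion of \cite{BBM01} give $f\in H^1_{\rm loc}(D)$.
\end{rmk}

\subsection{Asymptotics of the variance}\label{varsec}

Let $E$ be a regular value and let $f\in C_c^\infty(X,\R)$. The operator $\DD$ is the self-adjoint generator of the flow on $L^2(\Sigma,\lambda)$. Let $m$ be its spectral measure for the vector $f|_\Sigma$, which is even since $f$ is real. As $\int_\R|e^{2\pi its}-1|^2t^{-2}dt=4\pi^2|s|$, we have
\[
\beta(f)=\int_0^\infty s\,dm(s)\,.
\]
Let $m_p$ be the spectral measure of $\Omega$ for the vector $\Gamma f$. Its total mass is $\|\Gamma f\|_2^2$.

\begin{prop}\label{sumrule}
The measures $m_p$ are bounded and tight on $[0,\infty[$, and each of their limit points coincides with $s\,dm(s)$ on $]0,\infty[$.
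\end{prop}
\begin{proof}
By \eqref{H1bound} and \eqref{inter}, the integrals $\int(1+s^2)\,dm_p$ are bounded. Apply \eqref{key} to $B=T_f$ and $B'=T_{f_t}$. Using \eqref{inter} on the left and \eqref{anomaly} on the right, we get for every $t\in\R$
\[
\int\big(e^{2\pi its}-e^{-2\pi its}\big)\,dm_p(s)\longrightarrow\int_\Sigma f\,\DD f_t\,d\lambda=\int_\R e^{2\pi its}\,s\,dm(s)\,.
\]
Thus a limit point of $m_p$, minus its reflection, has the same Fourier transform as $s\,dm(s)$.
\end{proof}

Only a possible atom at $0$ remains. For a sequence of functions $h_p$, we measure it by the seminorm
\[
\delta(h_p):=\lim_{\eps\to0}\,\limsup_{p\to\infty}\,\|\one_{]0,\eps]}(\Omega)\,\Gamma h_p\|_2\,,
\]
and we write $\delta(f)$ for a constant sequence. By Propositions~\ref{calc} and~\ref{weyl}, the first term of \eqref{split} satisfies
\[
p^{1-n}\|(1-P)f\Pi\|_2^2=p^{1-n}\Tr[\Pi(T_{f^2}-T_f^2)]\longrightarrow\frac1{4\pi}\int_D|df|^2\,.
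\]
Proposition~\ref{sumrule} then gives
\begin{equation}\label{defect}
\sigma^2(f)\leq\liminf_{p\to\infty}\frac{\IV[\NN_p[f]]}{p^{n-1}}\leq\limsup_{p\to\infty}\frac{\IV[\NN_p[f]]}{p^{n-1}}=\sigma^2(f)+\delta(f)^2\,.
\end{equation}

\begin{prop}\label{deltaprop}
For any $f\in C_c^\infty(X,\R)$, we have
\begin{equation}\label{delta1}
\delta(f)^2\leq\frac12\int_{\{\ell<\infty\}}\frac{\la f\ra^2}{\ell}\,d\lambda\,.
\end{equation}
If $h_p\in C^\infty_K$ are uniformly bounded, converge pointwise to $h$ and satisfy $\Lip(h_p)=o(\sqrt p)$, then
\begin{equation}\label{delta2}
\delta(h_p)^2\leq C\int_\Sigma|h|^2\,d\lambda\,,
\end{equation}
where $C$ does not depend on the sequence.
\end{prop}
\begin{proof}
The entries of frequency at most $\eps$ belong to the block $Q\Lambda_\eps T_f\Lambda_\eps\Pi$ of the self-adjoint operator $\Lambda_\eps T_f\Lambda_\eps$, and the adjoint block has the same norm. Hence
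\[
\|\one_{]0,\eps]}(\Omega)\Gamma f\|_2^2\leq\tfrac12\,p^{1-n}\|\Lambda_\eps T_f\Lambda_\eps\|_2^2\leq\tfrac12\,p^{1-n}\Tr[T_{f^2}\Lambda_\eps]\,,
\]
and Proposition~\ref{atom} gives $\delta(f)^2\leq\frac12\int_\Sigma f^2\ell^{-1}d\lambda$. Set $f^\tau:=\frac1\tau\int_0^\tau f_t\,dt$. By \eqref{inter}, we have $\Gamma(f-f^\tau)=\chi(\Omega)\Gamma f+o(1)$ for a bounded continuous $\chi$ with $\chi(0)=0$, so that $\delta(f)=\delta(f^\tau)$. Applying the previous bound to $f^\tau$ and letting $\tau\to\infty$ gives \eqref{delta1}.

By Proposition~\ref{wegner} with $R=1$, we have $\delta(h_p)^2\leq C\limsup\int|h_p|^2w_p$. In the coordinate $y=\sqrt p\,(H-E)$ transverse to $\Sigma$, dominated convergence and the Lipschitz bound show that this integral tends to $2\int_\Sigma|h|^2d\lambda$.
\end{proof}

By \eqref{defect}, \eqref{delta1} and Remark~\ref{contrmk}, this proves \eqref{bounds}. Here we use that the last term of \eqref{bounds} is continuous in $f|_\Sigma\in L^2(\Sigma\cap K)$.

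\subsection{Almost every level}\label{aesec}

\begin{theorem}\label{aeth}
Almost every $E\in\R$ is a regular value at which $\delta(f)=0$ for all $f\in C_c^\infty(X,\R)$.
\end{theorem}
\begin{proof}
Almost every $E$ is regular by Sard's theorem. It suffices to treat the functions supported in one invariant open set $O$ as in Section~\ref{setting}, with closure $K$.

\smallskip\noindent\emph{Step 1: flat periodic points.}
Let $x_0\in O$ be a periodic point with $\xi_{x_0}\neq0$. Choose small $(2n-1)$-dimensional balls $B'\subset B\subset O$ through $x_0$, transverse to $\xi$, such that the first return time $\ell_B$ to $B$ is smooth on $B'$ and the Poincar\'e map $\kappa:B'\to B$ is a diffeomorphism onto its image. If $(x,\ell(x))$ is close to $(x_0,\ell(x_0))$, the orbit of $x$ contains a fixed point of $\kappa$. By the Lindel\"of property of the graph of $\ell$, countably many such sections suffice for every non-constant periodic orbit of $O$ to contain a fixed point of one of the maps $\kappa$.

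Let $Z\subset B'$ be the closed subset where $\kappa-\mathrm{id}$ vanishes to infinite order. The differential of a smooth function vanishes almost everywhere on its zero set. By iteration, $Z$ has full measure in the set of fixed points of $\kappa$. By the coarea formula, the following holds for almost every $E$:
\begin{equation}\label{flat}
\lambda\text{-almost every periodic point of }\Sigma\cap O\text{ has an orbit meeting one of the sets }Z\,.
\end{equation}
Consider the countable family of compact sets $F=Z\cap\Delta$, where $\Delta\subset B'$ is a closed rational cube, and let $\widehat F$ be the union of the orbits through $F$. These orbits meet $B$ only once, and the cubes generate the Borel sets of $B'$. So under \eqref{flat}, the functions $\one_{\widehat F}$ span a dense subspace of the flow-invariant functions in $L^2(\Sigma\cap O\cap\{\ell<\infty\},\lambda)$.

\smallskip\noindent\emph{Step 2: approximate constants of motion.}
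Fix $F$ and a small $\gamma\in\,]0,\frac12[$. Choose $b_p\in C_c^\infty(B',[0,1])$ equal to $1$ on $F$, supported within distance $p^{-\gamma}$ of $F$, and such that $\|b_p\|_{C^k}\leq C_kp^{k\gamma}$. Since $\kappa^{-1}-\mathrm{id}$ vanishes to infinite order on $F$, we have $b_p-b_p\circ\kappa^{-1}=O(p^{-\infty})$ in every $C^k$-norm.

The map $\Phi(t,y):=\varphi_t(y)$ is a local diffeomorphism from $\R\times B$ to $O$. For $\psi\in C_c^\infty(\R\times B)$, let $\Phi_*\psi\in C_c^\infty(O)$ be the sum of $\psi$ over the fibres, so that $\xi\,\Phi_*\psi=\Phi_*\partial_t\psi$. Let $\zeta$ be a smooth real function equal to $0$ on $]-\infty,0]$ and to $1$ on $[1,\infty[$, and set
\[
u_p:=\Phi_*\Big(\big(\zeta(t)-\zeta(t-\ell_B(y))\big)\,b_p(y)\Big)\,.
\]
Since $\Phi(t+\ell_B(y),y)=\Phi(t,\kappa(y))$, we have $\xi u_p=\Phi_*\big(\zeta'(t)\,(b_p-b_p\circ\kappa^{-1})(y)\big)$. Therefore
\begin{equation}\label{up}
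\|u_p\|_{C^k}\leq C_k\,p^{k\gamma}\,,\qquad\|\xi u_p\|_{C^k}=O(p^{-\infty})\,,\qquad u_p\to\one_{\widehat F}\ \text{ pointwise}\,.
\end{equation}
For the last property, note that $b_p\to\one_F$ and that the sum over a fibre telescopes to $1$ on $\widehat F$. The functions $u_p$ do not depend on $E$.

\smallskip\noindent\emph{Step 3: $\|\Gamma u_p\|_2\to0$ for almost every $E$.}
Let $\nu_{p,E}$ be the spectral measure of $\Omega$ for $\Gamma u_p$. Formula \eqref{key} with $B=T_{u_p}$ and $B'=[A,T_{u_p}]$ gives
\[
2\int s\,d\nu_{p,E}(s)=p^{1-n}\Tr\big[\Pi\,[T_{u_p},[A,T_{u_p}]]\big]\,.
\]
Set $v_p:=\DD u_p+p^{-1}G_pu_p$. By \eqref{up}, each $C^k$-norm of $v_p$ is $O(p^{-1+(k+k_0)\gamma})$, where $k_0$ bounds the order of $G_p$. By \eqref{comm} and \eqref{anomaly}, at every regular level we get
\[
2\int s\,d\nu_{p,E}(s)=\int_\Sigma u_p\,\DD v_p\,d\lambda+O(p^{-\frac32+N'\gamma})\,,
\]
with $N'$ independent of $E$ and $\gamma$. The integral equals $-\int_\Sigma v_p\,\DD u_p\,d\lambda=O(p^{-\infty})$. Choosing $\gamma\leq1/(10N')$, Markov's inequality gives
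\[
\nu_{p,E}\big(\,]p^{-6/5},\infty[\,\big)=O(p^{-1/5})\,.
\]
On the other hand, a pair $(k,j)$ contributes to $\nu_{p,E}$ for $E$ in an interval of length $(\alpha_k-\alpha_j)/p$. Hence
\[
\int_\R\nu_{p,E}\big(\,]0,p^{-6/5}]\,\big)\,dE\leq p^{-6/5}\,p^{-n}\|T_{u_p}\|_2^2\leq Cp^{-6/5}\,.
\]
This is summable in $p$, so the integrand tends to $0$ for almost every $E$. This proves the claim.

\smallskip\noindent\emph{Step 4: conclusion.}
Let $E$ be a regular value at which \eqref{flat} holds and at which Step 3 applies to every $F$. Let $f\in C_c^\infty(O,\R)$ and $\eta>0$. By Step 1, some real linear combination $u$ of the functions $\one_{\widehat F}$ is within $\eta$ of $\la f\ra\one_{\{\ell<\infty\}}$ in $L^2(\Sigma)$. Let $u_p$ be the same combination of the functions of Step 2, and choose $f'\in C_c^\infty(O,\R)$ within $\eta$ of $u$ in $L^2(\Sigma)$. Step 3 and \eqref{delta2} give $\delta(f')=\delta(f'-u_p)\leq C\eta$. Averaging over orbits is an $L^2$-contraction which fixes $u$, and $1/\ell$ is bounded on $\Sigma\cap K$. So \eqref{delta1} gives $\delta(f-f')\leq C\eta$. As $C$ does not depend on $\eta$, we get $\delta(f)=0$.
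\end{proof}

\subsection{Central Limit Theorem}\label{cltsec}

For a bounded real $f$ with compact support, set $\Psi(f):=\log\IE[e^{\NN_p[f]-\IE[\NN_p[f]]}]$, and let $S_f:=\Pi e^f\Pi$ act on the range of $\Pi$. Then $\|S_f^{-1}\|\leq e^{\|f\|_\infty}$ and $\Psi(f)=\log\det S_f-\Tr[\Pi f\Pi]$. The derivative of $\Psi$ in the direction of such a function $b$ is
\begin{equation}\label{dPsi}
d\Psi_f\cdot b=\Tr\big[\Pi b\,(1-\Pi)(e^f-1)\Pi\,S_f^{-1}\big]\,.
\end{equation}
By \eqref{varfla}, for any real Lipschitz function $\phi$ with $\phi(0)=0$, we also have
\begin{equation}\label{lip}
\|(1-\Pi)\phi(f)\Pi\|_2\leq\Lip(\phi)\,\|(1-\Pi)f\Pi\|_2\,.
\end{equation}
The following criterion asks for an approximate splitting of $f$ into a part which raises the energy and a part which does not.

\begin{prop}\label{criterion}
Assume that $\Vol(\{H=E\})=0$ and that \eqref{H1bound} holds. Assume also that for every $f\in C_c^\infty(X,\R)$ and $\eta>0$, there is $g\in C_c^\infty(X,\C)$ such that
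\begin{equation}\label{polar}
\limsup_{p\to\infty}\big(\|\Gamma(f-g)\|_2+\|\Gamma\bar g\|_2\big)\leq\eta\,,\qquad\Big|\frac1{2\pi i}\int_D\{\bar g,f\}-\beta(f)\Big|\leq\eta\,.
\end{equation}
Then $E$ is a Gaussian level.
\end{prop}
\begin{proof}
Let $f\in C_c^\infty(X,\R)$ and $|z|\leq z_0$. Set $S:=S_{zf}$ and $h:=(e^{zf}-1)/z$, with $h=f$ if $z=0$. The functions $h$ are bounded in $C_c^\infty$, with $dh=e^{zf}df$, and all estimates below are uniform in $z$. By \eqref{dPsi}, we have $\frac d{dz}\Psi(zf)=z\,p^{n-1}(J_1+J_2)$, where
\[
J_1:=p^{1-n}\Tr\big[\Pi(T_{fh}-T_fT_h)\Pi S^{-1}\big]\,,\qquad J_2:=\Tr\big[(\Gamma f)^*\,\Gamma h\,S^{-1}\big]\,.
\]
For $a\in C_c^\infty(X,\C)$, we have $\Pi ae^{zf}\Pi=\Pi a\Pi S+\Pi a(1-\Pi)(e^{zf}-1)\Pi$, and the last term has trace norm $O(p^{n-1})$ by \eqref{H1bound}. Hence \eqref{weylfla} gives
\begin{equation}\label{aux}
p^{-n}\Tr\big[\Pi\,T_{ae^{zf}}\Pi S^{-1}\big]\longrightarrow\int_Da\,.
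\end{equation}
As $C_1(f,h)=-\frac1{4\pi}|df|^2e^{zf}$, Proposition~\ref{calc} and \eqref{aux} show that $J_1\to\frac1{4\pi}\int_D|df|^2$.

Let $g$ satisfy \eqref{polar}. Since $\|\Gamma h\|_2$ and $\|S^{-1}\|$ are bounded, for large $p$ we have
\[
J_2=p^{1-n}\Tr\big[(\Pi T_{\bar g}QT_h\Pi-\Pi T_hQT_{\bar g}\Pi)S^{-1}\big]+O(\eta)\,,
\]
with a constant independent of $g$. The operator in parentheses equals $\Pi[T_{\bar g},T_h]\Pi-[\Pi T_{\bar g}\Pi,\Pi T_h\Pi]$. The second commutator does not contribute to the trace, because $S=\Pi+z\Pi T_h\Pi$ commutes with $\Pi T_h\Pi$. As $\{\bar g,h\}=\{\bar g,f\}e^{zf}$, Proposition~\ref{calc} and \eqref{aux} give
\[
J_2=\frac1{2\pi i}\int_D\{\bar g,f\}+O(\eta)+o(1)\,.
\]
Since $\eta$ is arbitrary, $J_1+J_2\to\sigma^2(f)$ uniformly in $z$. For $z=0$ this is \eqref{varlim}, and integrating in $z$ gives \eqref{szego}. Taking $z=tp^{\frac{1-n}2}$ in \eqref{szego} gives the convergence of the Laplace transforms, and hence the central limit theorem.

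The variance asymptotics and the central limit theorem extend to $H^1_c(X)$ by Remark~\ref{contrmk}. Finally, a bounded $f\in H^1_c(X)$ is an $H^1$-limit of uniformly bounded smooth functions $f'$ supported in a fixed compact set. By \eqref{dPsi}, \eqref{lip} and \eqref{H1bound}, we have $|\Psi(zf)-\Psi(zf')|\leq Cz^2p^{n-1}\|f-f'\|_{H^1}$, which extends \eqref{szego} to $f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainth}]
Let $f\in C_c^\infty(X,\R)$. In cases (i) and (ii), the level is regular and $\delta(f)=0$, by Theorem~\ref{aeth} and by \eqref{delta1} respectively. By Proposition~\ref{sumrule}, $m_p$ then converges weakly to $\one_{]0,\infty[}(s)\,s\,dm(s)$. Take a real function $\chi$ with $\hat\chi\in C_c^\infty(\R)$, and set $g:=\int\hat\chi(t)f_t\,dt\in C_c^\infty(X,\C)$. By \eqref{inter}, we have $\Gamma g=\chi(\Omega)\Gamma f+o(1)$ and $\Gamma\bar g=\chi(-\Omega)\Gamma f+o(1)$. With \eqref{stokes}, this gives
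\[
\|\Gamma(f-g)\|_2^2+\|\Gamma\bar g\|_2^2\longrightarrow\int_\R\big|\chi-\one_{]0,\infty[}\big|^2\,|s|\,dm\,,\qquad\frac1{2\pi i}\int_D\{\bar g,f\}=\int_\R\chi(s)\,s\,dm\,.
\]
Such functions $\chi$ are dense in the real $L^2$-space of the finite measure $|s|\,dm$. So \eqref{polar} holds, and Proposition~\ref{criterion} applies.

In case (iii), the critical set of $\mu$ is the fixed point set of the action, a locally finite union of submanifolds of real codimension at least $2$. In particular $\Vol(\{\mu=E\})=0$. The function $g:=\sum_{k>0}\hat f_k$ is smooth with compact support, and $\Gamma(f-g)=\Gamma\bar g=0$. Let $\theta_\eps$ be smooth cut-offs which vanish near the fixed point set, increase to $1$ outside it, and satisfy $\int_K|d\theta_\eps|=O(\eps)$. Applying \eqref{stokes} to $\theta_\eps\overline{\hat f_k}$ and $\hat f_k$, and letting $\eps\to0$, we get
\[
\frac1{2\pi i}\int_D\{\overline{\hat f_k},\hat f_k\}=k\int_\Sigma|\hat f_k|^2\,d\lambda\,.
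\]
As $D$ is $S^1$-invariant, distinct modes do not interact, and so
\[
\frac1{2\pi i}\int_D\{\bar g,f\}=\sum_{k>0}k\int_\Sigma|\hat f_k|^2\,d\lambda=\beta(f)\,.
\]
Proposition~\ref{criterion} applies again.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{regth}]
For bounded $f$, formulas \eqref{dPsi} and \eqref{lip} give $\Psi(zf)=\frac{z^2}2\IV[\NN_p[f]]\,(1+O(z))$ as $z\to0$, uniformly in $p$. If $n\geq2$ and $\sigma(f)>0$, the variance diverges by \eqref{bounds}, and we take $z=t\,\IV[\NN_p[f]]^{-\frac12}$. The general case follows by approximation in $H^1$, using \eqref{H1bound} and the lower bound in \eqref{bounds}.
\end{proof}

\subsection{Resonant levels}\label{exsec}

\begin{proof}[Proof of Theorem~\ref{exth}]
Let first $X=\CP^1$, with the hyperplane bundle, the Fubini--Study metric and the trivial action. View $X$ as the unit sphere of $\R^3$, and set
\[
H:=x_1-x_3^2=(x_1+\tfrac12)^2+x_2^2-\tfrac54\,,\qquad I:=\,]-\tfrac54,-1[\,.
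\]
Each $E\in I$ is a regular value, and $\{H\leq E\}$ consists of one disk in each of the hemispheres $\{\pm x_3>0\}$. In an affine coordinate $z$, the function $x_3$ is radial and $x_1=(z+\bar z)/(1+|z|^2)$. The matrix of $T_H$ in the basis of monomials is therefore tridiagonal with non-zero entries next to the diagonal. Hence $T_H$ has simple spectrum.

Let $I_p\subset I$ be the interior of the set of levels at which $\Pi_p$ has odd rank. By \eqref{weylfla}, the number of eigenvalues of $T_H$ in any open subinterval of $I$ tends to infinity. This subinterval thus meets $I_p$ for all large $p$. By Baire's theorem, $\bigcap_q\bigcup_{p\geq q}I_p$ is a dense $G_\delta$ subset of $I$.

Fix $E$ in this set. Let $f$ be a smooth odd function of $x_3$, equal to the sign of $x_3$ on a neighborhood $O$ of $\{H\leq E\}$. Then $\sigma(f)=0$. The measure $\lambda$ is the time parameter on each of the two orbits which form $\Sigma$, so that $\frac12\int_\Sigma\la f\ra^2\ell^{-1}d\lambda=1$.

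The rotation $(x_1,x_2,x_3)\mapsto(x_1,-x_2,-x_3)$ preserves the law of the process, so the law of $\NN_p[f]$ is symmetric. By \eqref{conc}, the expected number of points outside $O$ is $O(p^{-1})$. Along the subsequence where $E\in I_p$, the variable $\NN_p[f]$ is therefore an odd integer with probability tending to $1$. Its second moment then has lower limit at least $1$, and upper limit at most $1$ by \eqref{bounds}. Along this subsequence, the variance thus tends to $1$, and $\NN_p[f]$ converges in distribution to the uniform law on $\{-1,1\}$.

For general $n$, pull back $H$ and $f$ to $\CP^1\times\CP^{n-1}$. The projection $\Pi_p$ is the tensor product of the previous one with the Bergman projection of $\CP^{n-1}$. By \eqref{varfla}, the variance is multiplied by $\binom{p+n-1}{n-1}\sim p^{n-1}/(n-1)!$. The integral over $\Sigma$ is multiplied by $\Vol(\CP^{n-1})=1/(n-1)!$, and $\sigma(f)$ is still zero.
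\end{proof}

\begin{thebibliography}{99}

\bibitem{Ber18} R.~J. Berman, \emph{Determinantal point processes and fermions on polarized complex manifolds: bulk universality}, in: Algebraic and analytic microlocal analysis, Springer Proc. Math. Stat. 269, 2018.

\bibitem{BPU98} D. Borthwick, T. Paul and A. Uribe, \emph{Semiclassical spectral estimates for Toeplitz operators}, Ann. Inst. Fourier 48 (1998).

\bibitem{BBM01} J. Bourgain, H. Brezis and P. Mironescu, \emph{Another look at Sobolev spaces}, in: Optimal control and partial differential equations, IOS Press, 2001.

\bibitem{DL23} A. Deleporte and G. Lambert, \emph{Central limit theorem for smooth statistics of one-dimensional free fermions}, arXiv:2304.12275.

\bibitem{DL25} A. Deleporte and G. Lambert, \emph{Fluctuations of two-dimensional determinantal processes associated with Berezin--Toeplitz operators}, arXiv:2506.11707.

\bibitem{DG75} J.~J. Duistermaat and V. Guillemin, \emph{The spectrum of positive elliptic operators and periodic bicharacteristics}, Invent. Math. 29 (1975).

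\bibitem{GO97a} V. Guillemin and K. Okikiolu, \emph{Spectral asymptotics of Toeplitz operators on Zoll manifolds}, J. Funct. Anal. 146 (1997).

\bibitem{GO97b} V. Guillemin and K. Okikiolu, \emph{Subprincipal terms in Szeg\"o estimates}, Math. Res. Lett. 4 (1997).

\bibitem{HH73} J.~W. Helton and R.~E. Howe, \emph{Integral operators: commutators, traces, index and homology}, Lecture Notes in Math. 345, Springer, 1973.

\bibitem{Ioo25} L. Ioos, \emph{Partial Bergman kernels and determinantal point processes on K\"ahler manifolds}, arXiv:2511.20539.

\bibitem{ILMM26} L. Ioos, W. Lu, X. Ma and G. Marinescu, \emph{Berezin--Toeplitz quantization of non-compact manifolds}, arXiv:2605.19079.

\bibitem{LRS98} A. Laptev, D. Robert and Yu. Safarov, \emph{Remarks on the paper of V.~Guillemin and K.~Okikiolu: ``Subprincipal terms in Szeg\"o estimates''}, Math. Res. Lett. 5 (1998).

\bibitem{MM07} X. Ma and G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progress in Mathematics 254, Birkh\"auser, 2007.

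\bibitem{MM12} X. Ma and G. Marinescu, \emph{Berezin--Toeplitz quantization on K\"ahler manifolds}, J. Reine Angew. Math. 662 (2012).

\bibitem{MM15} X. Ma and G. Marinescu, \emph{Exponential estimate for the asymptotics of Bergman kernels}, Math. Ann. 362 (2015).

\bibitem{Mac75} O. Macchi, \emph{The coincidence approach to stochastic point processes}, Adv. Appl. Probab. 7 (1975).

\bibitem{RV07a} B. Rider and B. Vir\'ag, \emph{The noise in the circular law and the Gaussian free field}, Int. Math. Res. Not. (2007).

\bibitem{RV07b} B. Rider and B. Vir\'ag, \emph{Complex determinantal processes and $H^1$ noise}, Electron. J. Probab. 12 (2007).

\bibitem{SV97} Yu. Safarov and D. Vassiliev, \emph{The asymptotic distribution of eigenvalues of partial differential operators}, Transl. Math. Monogr. 155, Amer. Math. Soc., 1997.

\bibitem{Sos00} A. Soshnikov, \emph{Determinantal random point fields}, Russian Math. Surveys 55 (2000).

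\bibitem{Sos02} A. Soshnikov, \emph{Gaussian limit for determinantal random point fields}, Ann. Probab. 30 (2002).

\bibitem{Wid76} H. Widom, \emph{Asymptotic behavior of block Toeplitz matrices and determinants. II}, Adv. Math. 21 (1976).

\bibitem{ZZ19} S. Zelditch and P. Zhou, \emph{Central limit theorem for spectral partial Bergman kernels}, Geom. Topol. 23 (2019).

\end{thebibliography}

\end{document}
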